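\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[lemma]{Example}

\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\newcommand{\mm}{\mathbf m}
\newcommand{\tg}{\mathbf t}

\begin{document}
\title[Moving Slits without Trapping]{Exponential Acceleration without Trapping in a Rectangular Billiard with Moving Slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou proved exponential Fermi acceleration, outside a set of finite measure, for a resonant billiard with moving slits that has a trapping region. We obtain this conclusion without trapping, under an explicit hyperbolicity condition, and we estimate the waiting time. The only exception occurs when each slit has the same height at both crossing times, and then no orbit accelerates exponentially. Hyperbolicity cannot simply be dropped: among smooth non-trapping motions with an elliptic closed route, the generic one has bounded orbits of infinite total measure.
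\end{abstract}
\maketitle

\section{Introduction}
Whether a particle can draw unlimited energy from periodically moving walls is a question that goes back to Fermi's work on cosmic rays \cite{Fermi} and to Ulam's ping-pong model \cite{Ulam}. For the ping-pong the answer depends on regularity. Invariant curves bound all orbits if the wall motion is smooth enough \cite{LL}, whereas one jump in the velocity of the wall already produces both elliptic and hyperbolic regimes at high energy \cite{dSD}.

In two dimensions the energy can grow exponentially. Individual orbits of this kind were constructed in \cite{GT}. Shah, Turaev and Rom-Kedar \cite{STR} predicted from a random model, and observed numerically, that such growth is typical in a rectangle with an oscillating slit (see also \cite{GRST,GRT}). Two rigorous results are closest to ours, and both concern the resonant case. Zhou \cite{Zhou} showed that if two slits create a trapping region, then almost every fast orbit accelerates exponentially, so that the exceptional set has finite measure. The non-trapping case was left open. Karagulyan and Zhou \cite{KZ} then treated a single slit, which never traps. Assuming that it moves fast enough when the ball passes its edge, they proved that a proportion close to one of the fast orbits accelerate exponentially. Their estimate allows an exceptional set of infinite measure.

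We use the model of \cite{Zhou}. In the unit square, horizontal slits over $[0,\lambda]$ and $[\lambda,1]$ have heights $f_L(t),f_R(t)\in(0,1)$, which are $C^2$ and $2$-periodic. A ball with horizontal speed $1$ starts at $x_0\in[0,\lambda)$ and reflects elastically. Modulo $2$, it crosses the line $x=\lambda$ at the times $t_1^*=\lambda-x_0$ and $t_2^*=2-\lambda-x_0$. We always assume that $f_L-f_R$ is nonzero at these two times. There is a \emph{trapping region} if the two values have opposite signs. Removing the right slit gives the one-slit table of \cite{KZ}.

In this paper we replace trapping by hyperbolicity, and we show that the conclusion fails generically in the elliptic case. We do not approximate the dynamics by the random model. Instead we show that if too many orbits fail to accelerate, then the limiting map has an invariant measure of bounded variation on a compactification of the phase space, and that the slits prevent such a measure from existing. The link between acceleration and entropy is discussed by Pereira and Turaev \cite{PT}; compare also Ruelle \cite{Ru}. Our entropy step is in the spirit of Young's large deviation bounds \cite{Young}. Our rigidity step rests on the transversality of forward and backward singularities, as does the theory of local ergodicity \cite{LW}.

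\section{Main Results}
Only the vertical motion matters, and we describe it in a slightly more general way. A \emph{switching table} is given by increasing times $t_k$, $k\in\Z$, with $t_{k+p}=t_k+T$. On each \emph{stage} $[t_k,t_{k+1}]$, finitely many (possibly no) $C^2$ walls move in $(0,1)$ without meeting, and the pattern has period $T$. The floor and the ceiling also count as walls. The billiards above are switching tables with $p=2$. Any rational horizontal speed, and any finite number of slits, also gives a switching table.

The phase space is $M=(\Z/p\Z)\times[0,1]\times\R$. The map $F$ sends the height and velocity $(y,v)$ at time $t_k$ to those at time $t_{k+1}$. Outside a null set of singular orbits, $F$ is invertible and preserves the area $\mes=dy\,dv$. We write $z_n=F^nz_0$ and denote its velocity by $v_n$.

The walls of a stage divide $[0,1]$ into \emph{chambers}. A chamber $e$ has floor $a_e(t)$ and height $l_e(t)$, and it occupies the open interval $Y_e(t)$. Superscripts $-$ and $+$ denote values at the beginning and at the end of the stage. We write $e\to g$ if $g$ belongs to the next stage and $Y_e^+\cap Y_g^-\neq\emptyset$. A \emph{route} is a sequence $\sigma=(e_0\to\dots\to e_{n-1})$. It is \emph{closed} if $e_{n-1}\to e_0$.

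Let $A_e\in SL(2,\R)$ be the matrix that transports $(J,\dot J)$ across the stage of $e$ for the equation
\begin{equation}\label{jacobi}
\ddot J=(\ddot l_e/l_e)\,J .
\end{equation}
Put $A_\sigma=A_{e_{n-1}}\cdots A_{e_0}$ and let $b_\sigma$ be its upper right entry. Up to sign, $b_\sigma$ is the high-energy limit of $\partial y_n/\partial v_0$. Our hyperbolicity condition is that, for some $c>0$ and $\kappa>2$,
\begin{equation}\label{H}\tag{H}
|b_\sigma|\ge c\kappa^n\quad\text{for every route $\sigma$ of length $n\ge1$.}
\end{equation}

\begin{thm}\label{thm1}
Consider the billiard with one or two slits. Assume that there is a trapping region or that \eqref{H} holds.

\textup{(a)} If some slit has different heights at $t_1^*$ and $t_2^*$, then there are $\alpha>0$ and a set $\mathcal N\subset M$ of finite measure such that
\[
\liminf_{n\to\infty}\frac1n\log|v_n|\ge\alpha\qquad\text{for all } z_0\notin\mathcal N .
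\]
Moreover $\mes(\mathcal N\cap\{|v|\ge W\})\le CW^{-\beta}$ for some $C,\beta>0$ and all $W\ge1$.

\textup{(b)} Otherwise $|v_n|=O(n)$ on every orbit.
\end{thm}

With a trapping region we are always in case (a), and the statement is contained in \cite[Theorem 1]{Zhou}. The new case is \eqref{H}. The collision coordinates $(t,v)$ of \cite{Zhou} give the same invariant sets of finite Lebesgue measure, because the invariant density there and the number of collisions per period are both of order $|v|$.

\begin{thm}\label{thm2}
In case \textup{(a)} of Theorem \ref{thm1}, for all $W\ge2$ and $N\ge1$,
\[
\mes\bigl\{|v_0|\le W:\ |v_n|<We^{\alpha n}\text{ for some }n\ge N\bigr\}\le C\bigl(We^{-\alpha N}+\log W\bigr).
\]
\end{thm}

Call a switching table \emph{balanced} if there are numbers $m_e\ge0$, not all zero, such that $m_e/l_e^+=m_g/l_g^-$ whenever $e\to g$. We prove the conclusions of Theorems \ref{thm1}(a) and \ref{thm2} for every unbalanced switching table that satisfies \eqref{H}.

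One might hope that Theorem \ref{thm1}(a) needs neither trapping nor hyperbolicity. This is false.

\begin{thm}\label{thm3}
Fix $\lambda$ and $x_0$. Let $\mathcal U$ be the set of $C^\infty$ pairs $(f_L,f_R)$ that have no trapping region and have a closed route with $|\tr A_\sigma|<2$. Then $\mathcal U$ is open and nonempty, and for a residual subset of $\mathcal U$ the bounded orbits form a set of infinite measure.
\end{thm}

There is a simple test for \eqref{H}. Let $\tau_e=\int l_e^{-2}\,dt$, the integral being over the stage of $e$. Then $b_e=\tau_el_e^-l_e^+$. For $e\to g$ put
\[
d_{eg}=\frac{\dot l_e^+}{l_e^+}-\frac{\dot l_g^-}{l_g^-}+\frac1{\tau_e(l_e^+)^2}+\frac1{\tau_g(l_g^-)^2}.
\]
We show in Section \ref{ScPrel} that \eqref{H} holds if
\begin{equation}\label{test}
|d_{eg}|>\frac2{b_g}+\frac1{2b_e}\qquad\text{whenever } e\to g .
\end{equation}

\begin{exm}
Let $f_L=0.5+0.3\cos k\pi t$ and $f_R=0.5+0.3\sin k\pi t$. The case $k=1$ is the example in \cite{Zhou}. For fixed $\lambda$ we have $d_{eg}=k\,h_{eg}(kt_i^*)+O(1)$, where $h_{eg}$ is periodic, analytic and not identically zero, while the right side of \eqref{test} stays bounded. Hence the proportion of parameters $(\lambda,x_0)$ covered by Theorem \ref{thm1}(a) tends to $1$ as $k\to\infty$. The proportion with a trapping region tends to $1/2$.
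\end{exm}

\begin{exm}
For one slit with $c\le f\le1-c$, condition \eqref{test} holds as soon as $|\dot f(t_i^*)|\ge 3/(c^2\min(\lambda,1-\lambda))$ for $i=1,2$. This is the regime of \cite{KZ}, with an explicit threshold that does not depend on $f(t_1^*)-f(t_2^*)$. A corner of $f$, which \cite{KZ} allows, can be treated as an extra switching time; \eqref{H} must then be checked for the refined table.
\end{exm}

Section \ref{ScPrel} introduces the limiting map, and Section \ref{ScNF} compares it with $F$. Section \ref{ScSlow} contains the main estimate. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{ScWait}, and Theorem \ref{thm3} in Section \ref{ScEll}. Section \ref{ScFinal} lists what remains open.

\section{Preliminaries}\label{ScPrel}
\subsection{The Limiting Map}
In a chamber $e$, whose index we drop, we use the classical moving coordinates
\[
\xi=\frac{y-a}{l},\qquad \eta=l\,(v-\dot a-\dot l\xi),\qquad ds=\frac{dt}{l^2},\quad 0\le s\le\tau_e .
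\]
With $'=d/ds$ we have $\xi'=\eta$ and $\eta'=-l^3(\ddot a+\ddot l\xi)$. A collision at $\xi=0$ or $\xi=1$ reverses $\eta$. Unfolding the collisions gives
\begin{equation}\label{unfold}
x'=I,\qquad I'=\Phi(s,x),
\end{equation}
where $\Phi$ is odd and $2$-periodic in $x$ and equals $-l^3(\ddot a+\ddot lx)$ on $(0,1)$. One recovers $(\xi,\eta)=\mathrm{fold}(x,I)$ by reducing $x$ modulo $2$ to $[-1,1]$ and changing the sign of both coordinates if the result is negative.

Let $\Pi_e$ be the time-$\tau_e$ map of \eqref{unfold}, let $\Sigma_e(x,I)=(x+\tau_eI,I)$, and let $\Psi_e^\pm$ be the affine maps $(y,v)\mapsto(\xi,\eta)$ at the two ends of the stage. For $y\in Y_e^-$ we have
\[
F=(\Psi_e^+)^{-1}\circ\mathrm{fold}\circ\Pi_e\circ\Psi_e^-,\qquad\text{and we define}\qquad
G=(\Psi_e^+)^{-1}\circ\mathrm{fold}\circ\Sigma_e\circ\Psi_e^- .
\]
The solutions of \eqref{jacobi} are $J=l\,(c_0+c_1s)$. Hence $G$ is piecewise affine, with
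\begin{equation}\label{Ae}
\pm DG=A_e=(D\Psi_e^+)^{-1}\begin{pmatrix}1&\tau_e\\0&1\end{pmatrix}D\Psi_e^-,\qquad
D\Psi=\begin{pmatrix}1/l&0\\-\dot l&l\end{pmatrix}.
\end{equation}
Since $\Phi$ is bounded, a passage through $e$ gives, at all speeds,
\begin{equation}\label{speed}
|v_{j+1}|=\rho_e|v_j|+O(1),\qquad \rho_e=l_e^-/l_e^+ .
\end{equation}
At a switching time we call the walls of the ending stage \emph{old} and those of the beginning stage \emph{new}. Let $S\subset M$ be the set of points on an old or a new wall. It is a finite union of lines parallel to $\ee=(0,1)$.

\subsection{Hyperbolicity along Routes}
Let $J_k$ be the values at the switching times of a $C^1$ solution of \eqref{jacobi} along a route. Matching $\dot J$ at a transition $e\to g$ gives
\begin{equation}\label{rec}
\frac{J_{k+1}}{b_g}+\frac{J_{k-1}}{b_e}=d_{eg}J_k .
\end{equation}
For initial data $\ee$ we have $J_0=0$ and $J_n=b_\sigma$. Under \eqref{test}, induction gives $|J_{k+1}|\ge\kappa|J_k|$ with a fixed $\kappa>2$. This proves that \eqref{test} implies \eqref{H}.

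Now assume \eqref{H}. Every route extends to a bi-infinite one. A continuous $SL(2,\R)$ cocycle over a homeomorphism of a compact space is uniformly hyperbolic if the norms of its products grow at a uniform exponential rate (\cite{Yoc}, \cite[Proposition 2.1]{ABY}). So there is a continuous invariant splitting $E^u\oplus E^s$ over the bi-infinite routes. Here $E^u=E^u(\sigma^-)$ depends only on the past $\sigma^-$, and $E^s=E^s(\sigma^+)$ only on the future $\sigma^+$. For finite, possibly empty, routes we put
\[
E^u(\sigma^-)=\R\,A_{\sigma^-}\ee,\qquad E^s(\sigma^+)=\R\,A_{\sigma^+}^{-1}\ee .
\]

\begin{lemma}\label{hyp}
Let $\sigma^-,\sigma^+$ be finite or infinite routes whose concatenation is a nonempty route. The following hold with uniform constants.

\textup{(a)} The angle between $E^u(\sigma^-)$ and $E^s(\sigma^+)$ is bounded below. In particular, for nonempty routes these lines have bounded slopes $dv/dy$.

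\textup{(b)} If $\sigma^+$ is finite and nonempty, then $|A_{\sigma^+}w|\asymp|b_{\sigma^+}|\,|w|$ for $w\in E^u(\sigma^-)$.

\textup{(c)} Appending a chamber to such a $\sigma^+$ changes the slope of $E^s(\sigma^+)$ by $O(b_{\sigma^+}^{-2})$. The symmetric statement holds for $E^u$.
\end{lemma}

\begin{proof}
The first coordinates of $A_\sigma\ee$ and $A_\sigma^{-1}\ee$ are $b_\sigma$ and $-b_\sigma$. By \eqref{H}, $\ee$ therefore lies in no stable or unstable line of an infinite route, and by compactness it is uniformly transversal to them. It follows that the lines of long finite routes are uniformly close to those of their infinite extensions. Thus the angle in (a) is continuous on the compact set of all pairs $(\sigma^-,\sigma^+)$. It is nonzero if both routes are infinite. It is nonzero if exactly one is infinite, by invariance and the property of $\ee$ just shown. It is nonzero if both are finite, because $b_{\sigma^-\sigma^+}\neq0$. This proves (a); for the slopes, take one route empty.

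The vector $A_{\sigma^+}w$ has bounded slope. Its first coordinate is $\det(w,A_{\sigma^+}^{-1}\ee)$, which has size $\asymp|w||b_{\sigma^+}|$ by (a). This proves (b), and in particular $|b_{\sigma e}|\asymp|b_\sigma|$. Finally $|\det(A_\sigma^{-1}\ee,A_{\sigma e}^{-1}\ee)|=b_e$, so the two slopes in (c) differ by $b_e/|b_\sigma b_{\sigma e}|$.
\end{proof}

\section{The Normal Form}\label{ScNF}
The next two lemmas are versions, at fixed times, of the normal forms in \cite{dSD,Zhou}. Put $\omega=l^3\ddot l$, regarded as a function of $s$.

\begin{lemma}\label{nf1}
For $C^2$ walls and large $|I|$, the map $\Pi_e$ is continuous and piecewise $C^1$, and it is $C^1$ where $x(0),x(\tau_e)\notin\Z$. The difference $\Pi_e-\Sigma_e$ and its (one-sided) first derivatives tend to zero uniformly as $|I|\to\infty$.
\end{lemma}

\begin{proof}
Let $I_0=I(0)$. Since $I=I_0+O(1)$, the solution crosses the integers transversally, at times $s_m$ with spacing $|I_0|^{-1}(1+O(|I_0|^{-1}))$. This gives the stated regularity. The function $\Phi$ has zero mean in $x$ and is uniformly continuous in $s$. So $I$ changes by $o(1/|I_0|)$ while $x$ runs through one period. Hence $I(s)-I_0\to0$ uniformly, and $\Pi_e-\Sigma_e\to0$.

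The variational equations are $\delta x'=\delta I$ and $d(\delta I)=\delta x\,dQ$, where
\[
Q(s)=-\int_0^s\omega+\sum_{s_m\le s}\frac{\Phi(s_m,x(s_m)+0)-\Phi(s_m,x(s_m)-0)}{|I(s_m)|}.
\]
The jumps of $\Phi(s,\cdot)$ at two consecutive integers add up to $2\omega(s)$. So the sum approximates $\int_0^s\omega$, and $Q\to0$ uniformly. The function $w=\delta I-Q\,\delta x$ is continuous, and
\[
\delta x'=w+Q\,\delta x,\qquad w'=-Q\,(w+Q\,\delta x).
\]
Gronwall's inequality now gives $D\Pi_e\to D\Sigma_e$.
\end{proof}

The second lemma is needed only for Theorem \ref{thm3}. In the two-slit table each chamber has one fixed wall. Thus $\Phi=-\omega(s)\psi_1(x)$, where $\psi_1$ is a $2$-periodic saw-tooth with slope $1$ and mean zero. Let $\psi_2,\psi_3$ be its successive periodic primitives of mean zero. Between integers they are polynomials with leading terms $x^2/2$ and $x^3/6$. Put
\[
N_s(x,I)=(\hat x,\hat I)=\Bigl(x+\frac{\omega\psi_3}{I^2},\ I+\frac{\omega\psi_2}{I}-\frac{\omega'\psi_3}{I^2}\Bigr).
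\]

\begin{lemma}\label{nf2}
For $C^\infty$ slits, $\Pi_e=N_{\tau_e}^{-1}\circ\Sigma_e\circ N_0+o(I^{-2})$ as $I\to+\infty$. This holds in every $C^r$ norm on discs of fixed radius on which $x(0)$ and $x(\tau_e)$ stay a fixed distance from $\Z$. It is uniform over compact families of motions.
\end{lemma}

\begin{proof}
Differentiating along \eqref{unfold} gives
\[
\hat I'=\frac{\omega^2\psi_1\psi_2-\omega''\psi_3}{I^2}+O(I^{-3}),\qquad
\hat x'=\hat I+\frac{2\omega'\psi_3}{I^2}+O(I^{-3}).
\]
Both numerators have zero mean in $x$. One integration by parts shows that the fractions contribute $O(I^{-3})$ to the integral in $s$. So the remainder is $O(I^{-3})$ in $C^0$.

In the variables $(I_0s-x,I)$, the passage from one integer value of $x$ to the next is $\mathrm{id}+O(1/I_0)$ in every $C^r$. There are $O(I_0)$ such passages, and the two partial passages at the ends have bounded derivatives. So the remainder is bounded in every $C^r$. Interpolation completes the proof.
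\end{proof}

\section{Slow Orbits}\label{ScSlow}
Define
\[
\cE(V,W,n)=\bigl\{z_0:\ |v_0|\le W,\ |v_n|\le W,\ |v_j|\ge V\text{ for }0\le j\le n\bigr\}.
\]

\begin{prop}\label{key}
For an unbalanced switching table satisfying \eqref{H}, there are $V,C,c>0$ such that
\begin{equation}\label{keyest}
\mes\cE(V,W,n)\le CWe^{-cn}\qquad\text{for all } W>0,\ n\ge0 .
\end{equation}
\end{prop}

Throughout this section we assume \eqref{H} and suppose that \eqref{keyest} fails for all $V,C,c$. We shall deduce that the table is balanced. Take $V=i$, $c=1/i$ and $C=2pe^i$. Since $\mes\cE\le2pW$, we obtain a sequence of sets $\cE=\cE(V,W,n)$ with
\begin{equation}\label{contra}
V\to\infty,\qquad n\to\infty,\qquad W\ge V,\qquad\mes\cE\ge We^{-o(n)} .
\end{equation}
All limits refer to this sequence. We let $z_0$ be uniformly distributed in $\cE$, write $\E$ for the expectation, and denote by $e_j$ the chamber that $z_j$ enters.

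\subsection{Unstable Curves}
\begin{lemma}\label{cone}
Suppose that an orbit segment avoids $S$, has speeds at least $V$ and follows a route $\sigma$ of length $j$. Then the angle between $DF^j\ee$ and $E^u(\sigma)$ is $o(1)$ as $V\to\infty$, uniformly in $j$.
\end{lemma}

\begin{proof}
The projective action of $A\in SL(2,\R)$ has derivative $|w|^2/|Aw|^2$ at $\R w$. By Lemma \ref{hyp}(b) there is a block length for which each $A_{\sigma^+}$ contracts a fixed neighbourhood of $E^u(\sigma^-)$ by the factor $1/2$. By Lemma \ref{nf1}, using the true derivatives within one block moves each line by $o(1)$. So the angles after successive blocks satisfy $\vartheta_0=0$ and $\vartheta_{m+1}\le\vartheta_m/2+o(1)$. An incomplete last block costs a bounded factor and a further $o(1)$.
\end{proof}

Let $\gamma_0$ be the unit segment through $z_0$ that is parallel to $\ee$ and has integer velocities at its ends. Given $\gamma_j$, cut it at the points for which one of the first $k$ images lies in $S$, and call the resulting arcs its \emph{$k$-pieces}. Let $\gamma_j^k$ be the $k$-piece containing $z_j$, and set $\gamma_{j+1}=F\gamma_j^1$. Then $\gamma_{j+k}=F^k\gamma_j^k$. We write $|\cdot|$ for length.

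By Lemmas \ref{hyp}(a) and \ref{cone} and induction, each $\gamma_j$ with $1\le j\le n$ is a graph of bounded slope over a subinterval of $[0,1]$. It therefore has bounded length, and all its points have speed at least $V-C$, so Lemma \ref{cone} applies at the next step. For fixed $k$ that lemma also applies to all $k$-pieces, by \eqref{speed}. With $L_j=|A_{e_{j-1}}\cdots A_{e_0}\ee|$ we obtain, for some $\epsilon=o(1)$,
\begin{equation}\label{length}
|\gamma_{j+k}|=|\gamma_j^k|\,\frac{L_{j+k}}{L_j}\,e^{O(k\epsilon)}\qquad(j+k\le n).
\end{equation}

The following standard estimate (compare \cite[Chapter 5]{CM}) is the only place where we need $\kappa>2$ rather than $\kappa>1$.

\begin{lemma}[Growth Lemma]\label{growth}
The number of $1$-pieces of $\gamma_j$ is bounded. There are $N$ and $C_0$ such that, summing over the $N$-pieces $\gamma$ of $\gamma_j$,
\[
\sum_\gamma\frac{|\gamma|}{|\gamma_j|}\,\frac1{|F^N\gamma|}\le\frac1{2|\gamma_j|}+C_0 .
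\]
\end{lemma}

\begin{proof}
By Lemmas \ref{hyp}, \ref{nf1} and \ref{cone}, the unfolded final position $x(\tau_{e_j})$ is strictly monotone and uniformly Lipschitz along $\gamma_j$. Cuts occur where it lies in a fixed periodic discrete set. So there are boundedly many $1$-pieces, and at most two if $\gamma_j$ is short. Hence there are at most $2^N$ $N$-pieces if $|\gamma_j|\le\delta_N$, for some $\delta_N>0$, and at most $C^N$ in any case. Also $|F^N\gamma|\ge c\kappa^N|\gamma|$ by Lemma \ref{hyp}(b). Choose $N$ with $c\kappa^N\ge2^{N+1}$.
\end{proof}

\subsection{Entropy Estimates}
Given $\gamma_j$, the point $z_0$ is uniformly distributed on $\cE\cap\gamma_0^j$. Fix $k\ge1$ and put
\[
P_j=\frac{|\cE\cap\gamma_0^{j+k}|}{|\cE\cap\gamma_0^j|},\qquad
Q_j=\frac{|\gamma_j^k|}{|\gamma_j|},\qquad D_j=\E\log\frac{P_j}{Q_j}.
\]
Thus $D_j\ge0$ is the mean relative entropy of the conditional law of the $k$-piece with respect to the law proportional to length.

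\begin{lemma}\label{entropy}
For each fixed $k$ we have $\sum_{j=0}^{n-k}D_j=o(n)$.
\end{lemma}

\begin{proof}
Since $\gamma_0$ has at most $C^j$ $j$-pieces, Fubini's theorem and \eqref{contra} give
\begin{equation}\label{start}
\E\,\frac1{|\cE\cap\gamma_0^j|}\le\frac{2p(W+1)\,C^j}{\mes\cE}\le C^je^{o(n)} .
\end{equation}
Let $H_j=\log\bigl(|\cE\cap\gamma_0^j|\,L_j/|\gamma_j|\bigr)$. By \eqref{length},
\[
H_j\le O(j\epsilon),\qquad \log(P_j/Q_j)=H_{j+k}-H_j+O(k\epsilon).
\]
By \eqref{start} all $H_j$ are integrable, and Jensen's inequality gives $\E H_0\ge-o(n)$. For $k=1$ the inequality $D_j\ge0$ gives $\E H_{j+1}\ge\E H_j-O(\epsilon)$. Hence $\E H_j=o(n)$ uniformly for $0\le j\le n$. The sum of the $D_j$ telescopes to at most $2k$ such terms plus $O(kn\epsilon)$.
\end{proof}

We write $\langle\cdot\rangle$ for the expectation averaged over $0\le j\le n$. We use it only for bounded quantities, so a bounded number of indices near $0$ and $n$ may be ignored.

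\begin{lemma}\label{short}
For all $\delta>0$ we have $\limsup\,\langle\min(1,\delta/|\gamma_j|)\rangle\le4C_0\delta$.
\end{lemma}

\begin{proof}
Take $k=N$, $U_j=1+\delta/|\gamma_j|$ and $\tilde U_j=1+\delta/(2|\gamma_j|)$. By Lemma \ref{growth},
\[
\E\Bigl[\frac{Q_j}{P_j}\,\frac{U_{j+N}}{\tilde U_j}\Bigr]\le1+C_0\delta,\quad\text{so}\quad
\E\log U_{j+N}\le\E\log\tilde U_j+D_j+C_0\delta .
\]
Summing, and using $U_j\ge1$ and Lemma \ref{entropy}, we get
\[
\sum_{j=0}^{n-N}\E\log\frac{U_j}{\tilde U_j}\le\sum_{j<N}\E\log U_j+C_0\delta n+o(n).
\]
For $j<N$ we have $|\gamma_j|\ge c\,|\cE\cap\gamma_0^j|$, so the sum on the right is $o(n)$ by \eqref{start} and Jensen's inequality. Finally $\log\frac{1+t}{1+t/2}\ge\frac14\min(1,t)$ for $t\ge0$.
\end{proof}

\subsection{The Limit Measure}
Let $\mathbb K\subset\R$ be the countable field generated by the $l_e^\pm$ and the $\tau_e$. Let $\Omega$ be the closure of the image of $\R$ under $v\mapsto(cv\bmod2)_{c\in\mathbb K}$. It is a compact metrizable group. Translations by real numbers, multiplications by nonzero elements of $\mathbb K$, and the map $v\mapsto v\bmod 2$ all extend continuously to $\Omega$.

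The formula for $G$ therefore makes sense on the compact space
\[
X=(\Z/p\Z)\times[0,1]\times\Omega\supset M ,
\]
and so does the definition of $S$. Let $X^+$ be the set of points that lie in some $Y_e^-\times\Omega$ and have $\xi+\tau_e\eta\ne0,1\bmod 2$. Let $X^-$ be the corresponding set for $G^{-1}$. These sets are open, and $G:X^+\to X^-$ is a homeomorphism. For small $\zeta\in\R^2$ we have $G(z+\zeta)=G(z)+DG\,\zeta$, where $DG=\pm A_e$ is locally constant.

Passing to a subsequence, we may assume that $\langle\phi(z_j)\rangle\to\int\phi\,d\mu$ for all $\phi\in C(X)$, where $\mu$ is a probability measure. A \emph{test function} is a continuous function on $(\Z/p\Z)\times\R\times\Omega$ whose derivatives $\partial_\zeta\phi$, $\zeta\in\R^2$, exist and are continuous. Mollifying along $\R^2$ shows that test functions are dense in $C_c(O)$ for every open set $O$. We write $\|\cdot\|$ for the supremum over $X$.

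\begin{prop}\label{BV}
There is $C$ such that $\left|\int\partial_\zeta\phi\,d\mu\right|\le C|\zeta|\,\|\phi\|$ for every test function $\phi$ and every $\zeta\in\R^2$.
\end{prop}

\begin{proof}
Let $|\zeta|=1$ and fix an integer $K$. At time $j$, for $1\le k\le K$, let $r_k^u$ and $r_k^s$ be the slopes of $E^u(e_{j-k}\dots e_{j-1})$ and $E^s(e_j\dots e_{j+k-1})$. Put
\[
B_k=|b_{e_j\dots e_{j+k-1}}|,\qquad u=(1,r_K^u),\qquad
h_k=\frac{\zeta_2-r_k^s\zeta_1}{r_K^u-r_k^s},\qquad h_0=0 .
\]
Then $\zeta=h_Ku+\tilde h\,(1,r_K^s)$ for a bounded $\tilde h$. By Lemma \ref{hyp}, the increments $g_k=h_k-h_{k-1}$ satisfy $|g_k|\le CB_k^{-2}$. Both $g_k$ and $u$ are constant on each $k$-piece of $\gamma_j$.

Let $\mathcal A_k$ be the arclength average of $\partial_u\phi$ over $\gamma_j^k$. We claim that
\begin{equation}\label{resample}
\langle g_k\,\partial_u\phi(z_j)\rangle=\langle g_k\mathcal A_k\rangle+o(1).
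\end{equation}
The two averages would be equal if $z_j$, given $\gamma_j$, were distributed by arclength. Fix $m>k$. By Lemma \ref{entropy} and Pinsker's inequality, the conditional law of the $m$-piece differs from the arclength law by $o(1)$ in mean total variation. The $m$-pieces have length $O(\kappa^{-m})$, and $\nabla\phi$ is uniformly continuous. Since $m$ is arbitrary, \eqref{resample} follows.

By Lemmas \ref{hyp}(c) and \ref{cone}, the unit tangent of $\gamma_j$ is $u/|u|+O(\kappa^{-2K})+o(1)$. Integrating the derivative of $\phi$ along $\gamma_j^k$ gives
\[
|\mathcal A_k|\le C\min\Bigl(\|\nabla\phi\|,\frac{\|\phi\|}{|\gamma_j^k|}\Bigr)+C\kappa^{-2K}\|\nabla\phi\|+o(1).
\]
By \eqref{length} and Lemma \ref{hyp}(b), $|\gamma_j^k|\ge c\,|\gamma_{j+k}|/B_k$. Since $B_k\ge c\kappa^k$, we obtain
\[
|g_k\mathcal A_k|\le C\kappa^{-k}\Bigl[\min\Bigl(\|\nabla\phi\|,\frac{\|\phi\|}{|\gamma_{j+k}|}\Bigr)+\kappa^{-2K}\|\nabla\phi\|\Bigr]+o(1).
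\]
We may assume that $\|\nabla\phi\|>0$. Apply Lemma \ref{short} with $\delta=\|\phi\|/\|\nabla\phi\|$ and sum over $k\le K$. This gives
\[
\limsup|\langle h_K\,\partial_u\phi(z_j)\rangle|\le C\|\phi\|+C\kappa^{-2K}\|\nabla\phi\|,
\]
with $C$ independent of $K$ and $\phi$.

The time-reversed table also satisfies \eqref{H}, and $z_n$ is uniformly distributed in the set $F^n\cE$, which plays the role of $\cE$ for that table. So the same bound holds for the component $\tilde h\,(1,r_K^s)$. Add the two bounds and let $K\to\infty$.
\end{proof}

\begin{lemma}\label{inv}
We have $\mu(S)=0$, $\mu(X^\pm)=1$ and $G_*\mu=\mu$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{BV} to functions that do not depend on $v$. It shows that the $y$-marginal at each switching time has a density of bounded variation. Hence $\mu(S)=0$.

Along a subsequence, the averaged laws of $(z_j,z_{j+1})$ converge to a measure on $X\times X$ with both marginals $\mu$. Let $(z,\tilde z)$ lie in its support, with $z,\tilde z\notin S$ and $z\in Y_e^-\times\Omega$. Since $V\to\infty$, Lemma \ref{nf1} gives $\tilde z\in Y_e^+\times\Omega$ and $\Psi_e^+\tilde z=\pm\Sigma_e\Psi_e^-z$ in $(\R/2\Z)\times\Omega$. Thus $z\in X^+$ and $\tilde z=Gz$.
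\end{proof}

\subsection{Rigidity}
By Proposition \ref{BV} and the Riesz theorem, there are finite signed measures $\partial_\zeta\mu$, linear in $\zeta$, with $\int\phi\,d(\partial_\zeta\mu)=-\int\partial_\zeta\phi\,d\mu$. Write
\[
\partial_\zeta\mu=\det(\tg,\zeta)\,\nu,
\]
where $\nu$ is a finite positive measure and $\tg:X\to\R^2$ is a measurable field of unit vectors. If $\mu$ were the area of a planar region, $\nu$ would be the length of its boundary and $\tg$ the tangent. We show that $\tg$ has to be both stable and unstable.

\begin{prop}\label{rigid}
The measure $\nu$ is concentrated on the points that lie on both an old and a new wall.
\end{prop}

\begin{proof}
\emph{Transport.} Let $O\subset X^+$ be an open set on which $DG=A$ is constant. For a test function $\phi$ supported in $GO$ we have $\partial_\zeta(\phi\circ G)=(\partial_{A\zeta}\phi)\circ G$. By Lemma \ref{inv}, $G$ therefore carries $\partial_\zeta\mu|_O$ to $\partial_{A\zeta}\mu|_{GO}$. Since $\det A=1$, this means that for Borel sets $Z\subset X^+$
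\begin{equation}\label{transport}
\nu(GZ)=\int_Z|DG\,\tg|\,d\nu,\qquad \tg\circ G\parallel DG\,\tg\quad\text{$\nu$-a.e. on }X^+ .
\end{equation}
In particular $G$ and $G^{-1}$ preserve $\nu$-null sets.

\emph{Tangency.} Let $\psi$ be continuous, with continuous derivatives, on an open set $O$. Suppose that $\partial_\zeta\psi=0$ for some $\zeta\ne0$ and that $\Gamma=\{\psi=0\}$ is $\mu$-null. Test $\partial_\zeta\mu$ against $\phi e^{-m\psi^2}$, with $\phi$ supported in $O$, and let $m\to\infty$. We get $\partial_\zeta\mu|_\Gamma=0$, that is, $\tg\parallel\zeta$ at $\nu$-almost every point of $\Gamma$.

Taking $\psi=y-\mathrm{const}$ gives $\tg\parallel\ee$ on $S$. Taking $\psi=\sin\pi(\xi+\tau_e\eta)$ gives $\tg\parallel A_e^{-1}\ee$ on $(Y_e^-\times\Omega)\setminus X^+$.

\emph{Iteration.} We claim that for $\nu$-almost every $z\in Y_e^-\times\Omega$, we have $\tg(z)\in E^s(\sigma^+)$ for some route $\sigma^+$ beginning with $e$. Suppose first that there is a least $m\ge0$ with $G^mz\notin X^+$, and let $e_0=e,e_1,\dots$ be the chambers entered by the $G$-orbit. If $G^mz$ lies inside a chamber $e_m$, then tangency and \eqref{transport} give the claim with $\sigma^+=e_0\dots e_m$. If it lies on a new wall, then $m\ge1$ and they give it with $\sigma^+=e_0\dots e_{m-1}$.

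On the set $Z$ of points whose forward orbit stays in $X^+$, \eqref{transport} gives $\int_Z|DG^m\tg|\,d\nu\le\nu(X)$ for all $m$. By Fatou's lemma $\liminf|DG^m\tg|<\infty$ almost everywhere on $Z$. So $\tg$ lies in the stable line of the infinite route, which proves the claim.

On a new wall, $\tg\in E^s(\sigma^+)$ holds with $\sigma^+$ empty. Symmetrically, $\tg(z)\in E^u(\sigma^-)$ almost everywhere, where $\sigma^-$ ends with the old chamber containing $z$, or is empty if $z$ is on an old wall. Unless both routes are empty, their concatenation is a nonempty route, and this contradicts Lemma \ref{hyp}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By invariance, $m_e:=\mu(Y_e^-\times\Omega)=\mu(Y_e^+\times\Omega)$, and these numbers add up to $1$. If $e\to g$, then $Y_e^+\cup Y_g^-$ is an open interval, and none of its points is both an old and a new wall. By Proposition \ref{rigid}, the $y$-marginal of $\mu$ has constant density on it. Hence $m_e/l_e^+=m_g/l_g^-$, and the table is balanced.
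\end{proof}

\section{Exponential Acceleration and Waiting Time}\label{ScWait}
\begin{lemma}\label{apply}
In case \textup{(a)} of Theorem \ref{thm1}, the estimate \eqref{keyest} holds for some $V,C,c>0$.
\end{lemma}

\begin{proof}
Assume \eqref{H} and suppose that the table is balanced. At each switching time the old and new chambers overlap in a chain covering $(0,1)$. So all the ratios $m_e/l_e^+$ and $m_g/l_g^-$ at that time are equal. Their common value is the sum of the $m_e$ over either adjacent stage, so it is positive and the same at both times. Thus $l_e^-=l_e^+$ for all $e$, contrary to (a). Hence Proposition \ref{key} applies.

Now suppose that there is a trapping region, say the lower one, so that $f_L(t_1^*)<f_R(t_1^*)$ and $f_R(t_2^*)<f_L(t_2^*)$. As observed in \cite{Zhou}, a route of length $n$ consists of $k$ upper chambers followed by $n-k$ lower ones. The product of the $\rho_e$ over a period is less than $1$ for the upper chambers and greater than $1$ for the lower ones. For large $V$, \eqref{speed} gives $\theta<1$ such that $|v_k|\le CW\min(\theta^k,\theta^{n-k})$ on $\cE(V,W,n)$. Since $F$ preserves area, $\mes\cE(V,W,n)\le C(n+1)W\theta^{n/2}$.
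\end{proof}

The proofs of Theorems \ref{thm1}(a) and \ref{thm2} use only \eqref{keyest} and \eqref{speed}, so they apply to general tables as well. Let $\mathcal L=\{|v|<V\}$ and $\alpha=c/2$. By \eqref{speed}, one step changes $1+|v|$ by at most a factor $K>1$. Put $V_1=K(1+V)$.

\begin{proof}[Proof of Theorem \ref{thm1}]
In case (b) all $\rho_e$ equal $1$, and \eqref{speed} gives the claim.

In case (a), the measures of the sets $\cE(V,e^{\alpha n},n)$ are summable. By the Borel--Cantelli lemma, almost every orbit that never visits $\mathcal L$ has $|v_n|>e^{\alpha n}$ for all large $n$. So the required lower limit holds for almost every orbit that visits $\mathcal L$ finitely often.

It remains to estimate the set $\mathcal N_0$ of points that visit $\mathcal L$ infinitely often. Let $\mathcal L_n\subset\mathcal L$ consist of the points with first return time $n$. For $n\ge2$ we have $F\mathcal L_n\subset\cE(V,V_1,n-2)$, so $\mes\mathcal L_n\le Ce^{-cn}$. The first return map is injective and area preserving on the set $\mathcal N_0\cap\mathcal L$ of finite measure, so it is onto modulo a null set. Hence almost every orbit in $\mathcal N_0$ also visits $\mathcal L$ infinitely often in the past. Modulo a null set, therefore,
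\[
\mathcal N_0\subset\bigcup_{n\ge1}\ \bigcup_{0\le j<n}F^j\mathcal L_n .
\]
The right side has measure at most $\sum Cne^{-cn}<\infty$. Only the terms with $K^n(1+V)\ge W$ meet $\{|v|\ge W\}$, which gives the bound $CW^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The points with $|v_0|\le W$ that first enter $\mathcal L$ at time $n\ge1$ lie in $F^{-n}\mathcal L\cap\cE(V,W+V_1,n-1)$. Their measure is at most $C\min(1,We^{-cn})$. So the points with $|v_0|\le W$ that ever visit $\mathcal L$ have measure $O(\log W)$. The other points in question lie in $\bigcup_{n\ge N}\cE(V,We^{\alpha n},n)$, which has measure at most $CWe^{-\alpha N}$.
\end{proof}

\section{Elliptic Islands}\label{ScEll}
In this section we prove Theorem \ref{thm3}. The set $\mathcal U$ is clearly open. By \eqref{rec}, a closed route $e\to g\to e$ has trace $b_eb_gd_{eg}d_{ge}-b_e/b_g-b_g/b_e$. For the two lower chambers, $d_{eg}$ and $d_{ge}$ can be given any values by changing the velocities of the slits at $t_i^*$ while keeping the heights and $\tau_e,\tau_g$. So $\mathcal U\neq\emptyset$.

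Put $p_i=f_L(t_i^*)$ and $q_i=f_R(t_i^*)$. Reflecting the table if necessary, we assume $p_i<q_i$. The transitions then form the graph
\[
\text{left lower}\leftrightarrow\text{right lower}\leftrightarrow\text{left upper}\leftrightarrow\text{right upper}.
\]
We work in the open dense set where $p_1\ne p_2$ and $q_1\neq q_2$. There the four numbers $\log\rho_e$ are local coordinates for the four heights. Moreover, for each slit $f$ the functions $f^{-3}$ and $(1-f)^{-3}$ are linearly independent on its stage. Hence $C^\infty$-small perturbations can vary independently the four heights, the four velocities at $t_i^*$, the four $\tau_e$, and $\dddot f_R(t_2^*)$.

\subsection{Neutral Elliptic Routes}
For a closed route $\sigma=(e_0,\dots,e_{n-1})$ put $\Lambda_j=\rho_{e_0}\cdots\rho_{e_{j-1}}$. Let $b_{(j)}$ be the entry $b$ of the cyclic shift of $\sigma$ that begins with $e_j$, where $e_n=e_0$. Let $\mathcal J$ be the set of $j\in\{1,\dots,n\}$ for which $e_{j-1}$ is a right chamber. Put $\chi_j=1/q_2$ if this chamber is the lower one, and $\chi_j=-1/(1-q_2)$ otherwise.

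\begin{lemma}\label{route}
A dense set of motions in $\mathcal U$ has a closed route $\sigma$ such that

\textup{(i)} $\Lambda_n=1$ and $1<|\tr A_\sigma|<2$;

\textup{(ii)} the numbers $\tau_{e_j}l_{e_j}^-\Lambda_j$, $0\le j<n$, are linearly independent over $\mathbb Q$;

\textup{(iii)} $\Theta:=\sum_{j\in\mathcal J}\chi_j\Lambda_j^{-2}b_{(j)}^2\ne0$.
\end{lemma}

\begin{proof}
For the three closed routes of length two, the products of the $\rho_e$ are
\[
\frac{p_2}{p_1}\,\frac{q_1}{q_2},\qquad\frac{1-p_2}{1-p_1}\,\frac{q_1}{q_2},\qquad\frac{1-p_2}{1-p_1}\,\frac{1-q_1}{1-q_2}.
\]
Suppose that all three are at least $1$. The first two force $q_1>q_2$, and then the third forces $p_1>p_2$. Since $p_i<q_i$, the first now gives $q_1-q_2>p_1-p_2$, and the third gives the opposite inequality. So some product is less than $1$. Exchanging the indices shows that some product is greater than $1$.

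Let $\sigma_0$ be an elliptic closed route and $P$ a large prime. Form a closed route $\sigma$ of length $n=2P$ from $\lfloor cP\rfloor$ copies of $\sigma_0$, followed by a tour of all four chambers into which copies of the two routes just found are inserted. For a small fixed $c>0$, we can choose the numbers of copies so that $\log\Lambda_n=O(1)$.

Let $\mm_j\in\Z^4$ count the chambers among $e_0,\dots,e_{j-1}$, so that $\Lambda_j=\rho^{\mm_j}$, and put $\mm=\mm_n$. The vector $\mm$ is primitive, because its two left entries are positive and add up to $P$. A change of the heights by $O(1/P)$ puts $\log\rho$ on the hyperplane $\mm^\perp$, so that $\Lambda_n=1$. Distinct classes $\mathbf k\in\Z^4/\Z\mm$ give distinct exponentials $\rho^{\mathbf k}$ on this hyperplane. We may therefore choose the heights so that
\begin{equation}\label{indep}
\text{the numbers $\rho^{\mathbf k}$, $\mathbf k\in\Z^4/\Z\mm$, are linearly independent over $\mathbb Q$.}
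\end{equation}

Next we use a monotonicity argument, in the manner of Avila's proof that elliptic products are dense outside the hyperbolic locus (see \cite{Yoc,ABY}). Increase all $\tau_e$ by $s\in[0,s_0]$, where $s_0$ is small and independent of $P$. By \eqref{Ae}, the images of all lines under each $A_e$ turn monotonically in the same direction, and strictly so except for one line. The projective rotation number of the elliptic matrix $A_{\sigma_0}$ therefore changes strictly, by an amount bounded below for large $P$. By monotonicity of the remaining factors, the rotation number of $A_\sigma$ changes by at least $c'P-C$. It is continuous in $s$, so for large $P$ it takes every value modulo $1$. A nonintegral rotation number $r$ means that $|\tr A_\sigma|=2|\cos\pi r|$. This gives (i).

Now keep the heights fixed, so that (i) is an open condition. The $\mm_j$ with $0\le j<n$ are distinct modulo $\mm$. By \eqref{indep}, each rational relation among the numbers in (ii) is a nontrivial linear equation for the $\tau_e$. So (ii) holds for almost all $\tau$.

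Finally, $\Theta$ is a polynomial in the velocities and the $\tau_e$, and it suffices to show that it is not identically zero. At zero velocities $A_e=\left(\begin{smallmatrix}1/\rho_e&b_e\\0&\rho_e\end{smallmatrix}\right)$, so $b_{(j)}=b_\sigma\Lambda_j^{-2}$ with $b_\sigma>0$. Also $\chi_j=(\rho_{e_{j-1}}-1)/(q_1-q_2)$. Thus $\Theta$ is a nonzero multiple of
\[
\sum_{j\in\mathcal J}\bigl(\rho_{e_{j-1}}\Lambda_j^{-6}-\Lambda_j^{-6}\bigr).
\]
As monomials in $\rho$, the positive terms have odd total degree. The negative terms and $\rho^{\mm}$ have even total degree. By \eqref{indep} the sum is not zero.
\end{proof}

\subsection{Invariant Curves}
As in \cite{dSD}, the islands come from Moser's small twist theorem \cite{Moser}, which we use in the following form. There are $r\in\mathbb N$ and $\epsilon_0>0$ such that, for all $\theta\in\R$ and $0<|\gamma|\le1$, a smooth embedding
\[
(\varphi,R)\mapsto(\varphi+\theta+\gamma R+g_1,\ R+g_2),\qquad \|g_1\|_{C^r}+\|g_2\|_{C^r}<\epsilon_0|\gamma|,
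\]
of the annulus $1\le R\le2$ has an essential invariant curve, provided that every essential curve meets its image.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let the motion $f$ and the route $\sigma$ be as in Lemma \ref{route}. By Baire's theorem it suffices to find, for each $m$, an open set of motions arbitrarily near $f$ whose bounded orbits have measure greater than $m$.

\emph{Periodic points of $G$.} Fix $\bar y_j\in Y_{e_{j-1}}^+\cap Y_{e_j}^-$, with indices modulo $n$. Given $v_0$, define $v_1,\dots,v_n$ by requiring that $\Psi_{e_j}^-(\bar y_j,v_j)$ and $\Psi_{e_j}^+(\bar y_{j+1},v_{j+1})$ have the same $\eta$. Then $v_j=\Lambda_jv_0+w_j$, where $w_j$ depends continuously on the motion and not on $v_0$. Choose a smooth family $f^\epsilon$, with $f^0=f$, for which $\Lambda_n=1-\epsilon\,w_n(f)$. Let $\delta>0$ be small and $0<\epsilon\ll\delta$. Then $v_n-v_0=O(\delta)$ for $v_0\in[1/\epsilon,(1+\delta)/\epsilon]$.

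We have $G(\bar y_j,v_j)=(\bar y_{j+1},v_{j+1})+O(\delta)$ provided that $\tau_{e_j}l_{e_j}^-\Lambda_jv_0$ is within $\delta$, modulo $2$, of a certain number independent of $v_0$. By (ii), the linear flow on the $n$-torus with these frequencies is minimal at $\epsilon=0$. So all its orbit segments of some length $T_\delta$ are $\delta/2$-dense, and they remain $\delta$-dense for small $\epsilon$. Hence every interval of length $T_\delta$ contains a $v_0$ satisfying all $n$ conditions.

For such a $v_0$ in $[1/\epsilon,(1+\delta)/\epsilon]$, the affine branch of $G^n$ at $(\bar y_0,v_0)$ has the elliptic linear part $A_\sigma$. It thus has a fixed point $z_*=(y_*,v_*)$ within $O(\delta)$. Fix $\delta$ so small that a disc of fixed radius about $z_*$ follows $\sigma$ at a fixed distance from $S$. The number of disjoint discs obtained in this way tends to infinity as $\epsilon\to0$.

\emph{The twist.} Center the coordinates on the orbit of $z_*$ and put $h=1/v_*$. In the chamber $e_j$ we have $I=l_{e_j}^-\Lambda_j/h+O(1)$. Expanding the maps $N_s$ of Lemma \ref{nf2} in $h$ and composing, we get on each disc, in every $C^r$,
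\[
F^n(\zeta)=A_\sigma\zeta+hR_2(\zeta)+h^2R_3(\zeta)+o(h^2).
\]
Here $R_d$ is a polynomial of degree at most $d$ with bounded coefficients. Its homogeneous part $R_d^*$ of degree $d$ is independent of $z_*$ and continuous in the motion.

The map $F^n$ preserves area and has a fixed point at distance $O(h)$ from $z_*$. By (i) there are no resonances of order at most four. Normalize the linear part, and then remove the quadratic and the nonresonant cubic terms by changes of variables of sizes $O(h)$ and $O(h^2)$. The terms of higher degree that this creates are $O(h^3)$. In a complex coordinate on a disc of fixed radius we obtain, in every $C^r$,
\begin{equation}\label{birk}
\zeta\mapsto\zeta\exp i\bigl(\theta_*+\mathsf c\,h^2|\zeta|^2\bigr)+o(h^2).
\end{equation}
The constant $\mathsf c$ is the first Birkhoff coefficient of the jet $A_\sigma+R_2^*+R_3^*$ for the motion $f$.

We may assume from the start that $\mathsf c\ne0$. Indeed, increase $\dddot f_R(t_2^*)$ by $s$, keeping the $\tau_e$ and all other derivatives at the switching times. This preserves (i)--(iii). It changes $\omega'$ by $\pm sl^5$ at the end of each right stage. By the formula for $N_s$, its effect on the jet is to insert, for each $j\in\mathcal J$, the kick
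\[
\delta v\mapsto\delta v+\tfrac16s\chi_j\Lambda_j^{-2}\,\delta y^3 .
\]
A cubic kick changes $\mathsf c$ by a fixed nonzero multiple of the mean of its quartic Hamiltonian over the invariant ellipse of area $\pi$. If $\tr A_\sigma=2\cos\theta$, then $\delta y=|b_{(j)}/\sin\theta|^{1/2}\cos\varphi$ on that ellipse. So $\mathsf c$ changes by a nonzero multiple of $s\Theta$, and (iii) applies.

\emph{Conclusion.} Area preservation gives the intersection property. For small $\epsilon$, Moser's theorem therefore applies to \eqref{birk} on an annulus of fixed size. So each of our discs contains an $F^n$-invariant disc whose area is bounded below independently of $\epsilon$. Fix $\epsilon$ so small that these lower bounds add up to more than $m$. On the finitely many discs involved, $F^n$ depends continuously on the motion in $C^r$. The hypotheses of Moser's theorem thus hold for all motions near $f^\epsilon$, which is the open set we wanted.
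\end{proof}

\section{Conclusion}\label{ScFinal}
Trapping is not needed for exponential acceleration outside a set of finite measure. Under \eqref{H}, the only obstruction for one or two slits is equality of the heights at the two crossing times. In the absence of trapping, one elliptic closed route generically destroys the conclusion.

These results fall short of a complete dichotomy. They do not cover uniformly hyperbolic tables that violate \eqref{H}, either because the expansion is too weak for Lemma \ref{growth} or because the transversality in Lemma \ref{hyp}(a) fails. Theorem \ref{thm3} concerns Baire generic motions, and we do not know what happens for Lebesgue typical elliptic parameters. With a trapping region the exceptional set is bounded up to a null set \cite{Zhou}, while under \eqref{H} we obtain only a polynomial tail. Finally, Proposition \ref{key} is proved by contradiction and gives no value for the rate $\alpha$. It would be interesting to know when the true rate equals that of the random model in \cite{STR}.

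\end{document}
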